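# A Short Proof of Global Stability for the Age-Structured Chemostat With Substrate Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the global stability theorem of Karafyllis, Theodosis and Krstic for an age-structured chemostat coupled to a substrate equation. We keep their conditions and their Lyapunov functional $V$, but estimate $e^V-1$ in place of $V$. This quantity satisfies one linear differential inequality along every solution, starting from the initial time. Separate transient estimates and constructions of comparison functions are therefore unnecessary. The conclusion is also stronger: the decay rate is the same for all initial conditions, and the overshoot has an explicit form. An example shows that the positivity of the slope of the growth rate at the equilibrium, which is implicit in the original theorem, cannot be dropped.

## 1. Introduction

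The chemostat describes a microbial population that feeds on a continuously supplied nutrient. Its finite-dimensional versions have a well-developed stability theory (see [6]). When reproduction and consumption depend on age, the population obeys a transport equation with a nonlocal boundary condition, and limit cycles can appear (see [7]). Global stability then requires conditions on the data.

Feedback stabilization was studied in [1] for a model without substrate, and in [2] for models with substrate that reduce to ordinary differential equations. Well-posedness of the full model was proved in [3]. For constant dilution, Karafyllis, Theodosis and Krstic [4, Theorem 1] obtained a global $KL$ stability estimate under explicit conditions. Theirs is the only proof known to us, and it relies on eight lemmas. It shows that a functional $V$ decreases in a trapping region. It controls $V$ before that region is reached through upper and lower bounds on each variable, and it uses compactness arguments to construct several comparison functions.

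Our aim is to prove the same theorem more simply. Two observations make this possible.

1. The natural squared error $E$ satisfies $c(1-e^{-V})\le E\le C(e^V-1)$ on the whole state space. The left inequality turns $\dot V\le -cE$ into exponential decay of $e^V-1$. The right inequality transfers this decay to the state.
2. The basic upper bound for $\dot V$ is a concave quadratic in the norm of the age-profile error, even at low substrate levels. Maximizing it bounds $\dot V$ there in terms of the total population alone.

The first observation replaces the comparison functions of [4, Lemmas 5 and 6]. The second replaces [4, Lemmas 1 and 3] and the transient analysis built on them.

The functional $V$, the trapping argument, and the Young inequalities that match the hypotheses are due to [4]; we prove again everything that we need from them. The ratios that enter $V$ already appear in [2]. Rescaling a Lyapunov function so that it decays exponentially is a known device (see Praly and Wang [5]); here the rescaling is explicit. The only result that we use without proof is the existence and uniqueness of solutions.

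Section 2 recalls the model and Section 3 states the theorem. Section 4 contains the example, Section 5 the proofs, and Section 6 some closing comments.

**Notation** We use the following conventions.

* $\mathbb R_+=[0,+\infty)$, $\|\cdot\|_p$ is the norm of $L^p(\mathbb R_+)$, and $\langle k,f\rangle=\int_0^{+\infty}k(a)f(a)\,da$.
* $f[t]$ is the profile $a\mapsto f(t,a)$.
* $K_\infty$ is the set of continuous, strictly increasing, unbounded functions on $\mathbb R_+$ that vanish at $0$.
* The letters $c,C$ denote positive constants that may change from line to line. They depend only on the model and on the parameters in Theorem 1, never on the time or the initial condition.

## 2. The Age-Structured Chemostat Model

The age density $f(t,a)$ and the substrate concentration $S(t)$ obey

$$\frac{\partial f}{\partial t}+\frac{\partial f}{\partial a}=-(\beta(a)+D)f \tag{2.1}$$

$$f(t,0)=\mu(S(t))\langle k,f[t]\rangle \tag{2.2}$$

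$$\dot S(t)=D(S_{in}-S(t))-\mu(S(t))\langle q,f[t]\rangle \tag{2.3}$$

with constants $D,S_{in}>0$. The functions $\mu,\beta,k,q:\mathbb R_+\to\mathbb R_+$ are bounded and continuous, and neither $k$ nor $q$ is identically zero. The growth rate $\mu$ is $C^1$, with $\mu(0)=0$ and $\mu(S)>0$ for $S>0$.

The state space $X\subset L^1(\mathbb R_+)\times(0,S_{in})$ consists of the pairs $(f,S)$ for which $f$ is continuous and positive, tends to $0$ at infinity, and satisfies $f(0)=\mu(S)\langle k,f\rangle$. Such an $f$ is bounded, so it also belongs to $L^2(\mathbb R_+)$.

**Definition 1** (see [3])**:** *A weak solution from $(f_0,S_0)\in X$ is a continuous map $t\mapsto(f[t],S(t))\in X$, $t\ge0$, with this initial value and the following properties. The function $f$ is jointly continuous, $S$ is locally absolutely continuous and satisfies (2.3) almost everywhere, and*

$$\langle\phi[t],f[t]\rangle=\langle\phi[0],f_0\rangle+\int_0^t\Big(\phi(\tau,0)f(\tau,0)+\big\langle(\phi_\tau+\phi_a-(\beta+D)\phi)[\tau],f[\tau]\big\rangle\Big)d\tau \tag{2.4}$$

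*for every $t>0$ and every $\phi\in C^1([0,t]\times\mathbb R_+)$ such that $\phi$ and $\phi_\tau+\phi_a$ are bounded.*

**Properties:**

1) Every $(f_0,S_0)\in X$ gives a unique weak solution [3, Theorem 1 and Corollary 1]. Since the right side of (2.3) is continuous in $t$, the function $S$ is $C^1$.

2) If $\phi\in C^1(\mathbb R_+)$ and $\phi'$ are bounded, then (2.4) shows that $\langle\phi,f[t]\rangle$ is $C^1$, with

$$\frac{d}{dt}\langle\phi,f[t]\rangle=\phi(0)f(t,0)+\langle\phi'-(\beta+D)\phi,f[t]\rangle. \tag{2.5}$$

3) Let $r(a)=\exp\left(-Da-\int_0^a\beta\right)$. As in [4], we are given an equilibrium $(f^*,S^*)\in X$, that is,

$$\mu(S^*)\langle k,r\rangle=1,\qquad f^*=f^*(0)\,r,\qquad \mu(S^*)\langle q,f^*\rangle=D(S_{in}-S^*). \tag{2.6}$$

4) Define a continuous function $x$ by $x(\tau)=f(\tau,0)/f^*(0)$ for $\tau\ge0$ and $x(\tau)=f_0(-\tau)/f^*(-\tau)$ for $\tau\le0$. The classical formula of characteristics reads

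$$f(t,a)=f^*(a)\,x(t-a). \tag{2.7}$$

To verify it, take $\phi(\tau,a)=\psi(a+t-\tau)\,r(a+t-\tau)/r(a)$ in (2.4), where $\psi$ is any compactly supported $C^1$ function, and use $\phi_\tau+\phi_a=(\beta+D)\phi$.

## 3. Main Results

Put $\theta=\langle q,r\rangle/\langle k,r\rangle$. We work under the assumptions of [4].

**(A)** *For some $R>0$ we have $k\le Rq$ on $\mathbb R_+$.*

**(B)** *The function $\mu$ is increasing, with $\mu'(S^*)>0$. The functions $k,q$ are $C^1$ with bounded derivatives. For some $b,\gamma\in\mathbb R$, $\alpha,\delta\ge0$ and continuous $h,p:\mathbb R_+\to\mathbb R_+$,*

$$q'-\beta q=\gamma Dq+\delta\theta k+h,\qquad k'-\beta k=bDk+\frac{\alpha}{\theta}q+p. \tag{3.1}$$

The inequality $\mu'(S^*)>0$ is treated in [4] as part of the meaning of "increasing"; see [4, (5.42)]. We state it explicitly because the theorem is false without it (Section 4).

Fix $F>RS_{in}$ and set

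$$L_\mu=\max_{[0,S_{in}]}\mu',\qquad \underline S=\frac{DS_{in}}{2(D+L_\mu F\|q\|_\infty)}. \tag{3.2}$$

The first lemma is a variant of [4, Lemma 2].

**Lemma 1:** *Under (A), every weak solution satisfies*

$$\|f[t]\|_1\le RS_{in}+\|f_0\|_1e^{-Dt}\ \ \text{for } t\ge0,\qquad S(t)>\underline S\ \ \text{for } t\ge T:=\frac1D\left(1+\frac{\|f_0\|_1}{F-RS_{in}}\right). \tag{3.3}$$

*In particular, $S^*>\underline S$.*

For $(f,S)\in X$ define

$$\xi=\frac{\langle k,f\rangle}{\langle k,f^*\rangle},\qquad \zeta=\frac{\langle q,f\rangle}{\langle q,f^*\rangle},\qquad v=\frac{f}{f^*(0)\zeta},\qquad g(S)=\frac{\mu(S)}{\mu(S^*)},$$

and the errors

$$u=\frac\xi\zeta-1,\qquad z=\frac{S_{in}-S^*}{S_{in}-S}\,\zeta-1,\qquad \chi=v-r. \tag{3.4}$$

Given $B,\Gamma,M>0$ and $\sigma\ge0$, let $\rho(a)=e^{-\sigma a}$, $N=\|\rho\chi\|_2$ and $H(\tau)=\tau-\ln(1+\tau)$. Define

$$V(f,S)=H(u)+\Gamma H(z)+Q(S)+\frac B2N^2,\qquad Q(S)=M\int_{S^*}^S\frac{g(l)-1}{(S_{in}-l)g(l)}\,dl, \tag{3.5}$$

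$$\Psi(f,S)=|S-S^*|+\|f-f^*\|_1+\|f-f^*\|_\infty+V(f,S). \tag{3.6}$$

These are the functionals of [4], where the variables $\varphi=\ln(1+u)$ and $w=\ln(1+z)$ are used. Finally, let

$$L=\inf_{a\ge0}\beta(a),\qquad \kappa_1=\frac{q(0)}{\langle q,r\rangle},\qquad \kappa_2=\frac{k(0)}{\langle k,r\rangle},$$

$$\eta_0=\|\rho r\|_2,\qquad \eta_1=\frac{\|\rho^{-1}(\theta p-h)\|_2}{\langle q,r\rangle},\qquad \eta_2=\frac{\|\rho^{-1}h\|_2}{\langle q,r\rangle}.$$

**Theorem 1:** *Let (A) and (B) hold. Suppose that $\sigma\ge0$, $\lambda\in[0,1]$ and $B,\Gamma,M,R_1,R_2,R_3,\omega,\varepsilon>0$ satisfy*

$$2\langle q,r\rangle\alpha\ge\omega\lambda,\qquad \kappa_1g(\underline S)+\delta\ge\frac{\lambda\langle q,r\rangle\eta_1^2}{2\omega B}, \tag{3.7}$$

$$c_0:=L+\gamma D+\sigma-\eta_0\eta_2-\frac{(1-\lambda)\eta_1}{2BR_1}-\frac{\Gamma\eta_2}{2BR_2}-\frac{\eta_0^2}{2\varepsilon}>0, \tag{3.8}$$

$$2B\varepsilon\delta<1. \tag{3.9}$$

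*For $g_1,g_2>0$, let $P(g_1,g_2)$ be the symmetric $3\times3$ matrix with entries*

$$\begin{aligned}
P_{11}&=\kappa_1(1-2B\varepsilon\delta)+\frac{\delta(1-B\varepsilon\delta)}{g_2}-B(1+\varepsilon\kappa_1^2)g_2-\frac{\Gamma\delta R_3+(1-\lambda)R_1\eta_1}{2g_1},\\
P_{22}&=\Gamma D-\frac{\Gamma(R_2\eta_2+\delta/R_3)}{2g_1},\qquad P_{33}=DM-B(1+\varepsilon\kappa_1^2)g_2,\\
P_{12}&=-\frac{\Gamma\kappa_1}2,\qquad P_{13}=\frac{\kappa_1-\kappa_2}2,\qquad P_{23}=\frac{\Gamma D+DM-\Gamma\kappa_1}2,
\end{aligned} \tag{3.10}$$

*and suppose that $P(g(\underline S),g(S_{in}))$ is positive definite. Then there are constants $G,\nu>0$ such that, for every $(f_0,S_0)\in X$, the weak solution satisfies*

$$\Psi(f[t],S(t))\le G\sqrt{\Psi_0}\,\exp\left(G\Psi_0^2-\nu t\right)\quad\text{for all } t\ge0,\qquad\text{where } \Psi_0=\Psi(f_0,S_0). \tag{3.11}$$

**Remarks on Theorem 1:**

**(a)** The hypotheses are conditions (3.20)–(3.24) of [4] in abbreviated notation. They include the finiteness of $\eta_1$ and $\eta_2$. The conclusion in [4] is

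$$\Psi(f[t],S(t))\le\mathcal C(\Psi_0)\exp\big(-\bar\sigma(\mathcal C(\Psi_0))\,t\big)$$

for some $\mathcal C\in K_\infty$ and some positive non-increasing function $\bar\sigma$. Estimate (3.11) gives this with $\mathcal C(l)=G\sqrt l\,e^{Gl^2}$ and the constant function $\bar\sigma\equiv\nu$.

**(b)** Condition (3.9) can be omitted. The proof uses only $B\varepsilon\delta\le1$, which follows from positive definiteness. Indeed, with $J=\kappa_1g(S_{in})+\delta\ge\delta$ we have $0<g(S_{in})P_{11}\le J(1-B\varepsilon J)$.

## 4. Illustrative Example

The simplest instance of the model explains the role of $\mu'(S^*)$.

**Proposition 1:** *Let $k=q\equiv1$ and $\beta\equiv0$, and let $\mu$ be strictly increasing with $\mu(S^*)=D$ for some $S^*\in(0,S_{in})$. Then all hypotheses of Theorem 1, except possibly $\mu'(S^*)>0$, can be satisfied. If $\mu'(S^*)=0$, there is a weak solution for which $S(t)$ does not converge exponentially to $S^*$.*

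**Remark on Proposition 1:** When $\mu'(S^*)=0$, both (3.11) and the estimate of [4] fail for this model. Assumption (B) therefore only spells out a condition that the original theorem already needs. Proposition 1 is not used in the proof of Theorem 1.

## 5. Proofs

We write $g=g(S)$ and

$$s=g-1,\qquad y=1+u,\qquad j=\kappa_1g+\delta,\qquad E=u^2+z^2+(S-S^*)^2+N^2.$$

Two elementary facts will be used repeatedly. First, (A) gives $0<y=\theta\langle k,f\rangle/\langle q,f\rangle\le R\theta$. Hence $u,y,g,s,j$ are bounded on $X$. Second, by (B), the quotient $s/(S-S^*)$ extends to a positive continuous function on $[0,S_{in}]$. Hence

$$c\le\frac{s}{S-S^*}\le C\qquad\text{for } S\ne S^*. \tag{5.1}$$

**Proof of Lemma 1:** Let $Y=RS+\|f[t]\|_1$. Equations (2.2), (2.3), equation (2.5) with $\phi\equiv1$, and (A) give $\dot Y\le D(RS_{in}-Y)$. Since $Y(0)-RS_{in}\le\|f_0\|_1$, the first estimate in (3.3) follows.

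For $t\ge T-1/D$, this estimate and $e^{-Dt}\le1/(Dt)$ give $\|f[t]\|_1\le F$. Using $\mu(S)\le L_\mu S$, we obtain for these $t$

$$\dot S\ge(D+L_\mu F\|q\|_\infty)(2\underline S-S).$$

Thus $S(t)\ge2(1-e^{-1})\underline S>\underline S$ for $t\ge T$. Applying this to the equilibrium solution gives $S^*>\underline S$. ◁

The next lemma is the first observation of the Introduction.

**Lemma 2:** *Under (B), the following holds on $X$:*

$$c\,(1-e^{-V})\le E\le C\,(e^V-1). \tag{5.2}$$

**Proof of Lemma 2:** The identity $H(\tau)=\tau^2\int_0^1\frac{l\,dl}{1+l\tau}$ shows that $H(\tau)\ge\frac{\tau^2}{2(1+|\tau|)}$ for all $\tau>-1$, and that $H(\tau)\le\tau^2$ for $|\tau|\le1/2$. By (5.1), we have $Q(S)\ge c(S-S^*)^2$ on $(0,S_{in})$ and $Q(S)\le C(S-S^*)^2$ near $S^*$. Therefore

$$V\ge\frac{cE}{1+\sqrt E}\ \text{ on } X,\qquad V\le CE\ \text{ whenever } E\le c.$$

The first inequality gives $E\le C(V+V^2)\le C(e^V-1)$. The second gives $1-e^{-V}\le\min(1,V)\le CE$. ◁

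We now estimate $\dot V$ at all substrate levels. Part (ii) is the second observation of the Introduction.

**Lemma 3:** *Under the hypotheses of Theorem 1, $V$ is $C^1$ along every weak solution, and*

*(i) $\dot V\le-cE$ whenever $S(t)\ge\underline S$;*

*(ii) $\dot V\le C(1+\|f[t]\|_1^2)$ whenever $S(t)<\underline S$.*

**Proof of Lemma 3:** We first derive an inequality valid at all times, and then read off the two cases.

*The scalar variables.* Put $m=\dot\zeta/\zeta$, $\bar h=h/\langle q,r\rangle$ and $\bar p=\theta p/\langle q,r\rangle$. By (2.2), $x(t)=g\xi$ for $t\ge0$. Hence (2.5) with $\phi=q$ and $\phi=k$, together with (3.1), gives

$$m=jy+(\gamma-1)D+\langle\bar h,v\rangle,\qquad \frac{\dot\xi}\xi=\kappa_2g+(b-1)D+\frac{\alpha+\langle\bar p,v\rangle}y. \tag{5.3}$$

Both right sides vanish at the equilibrium, where $g=y=1$ and $v=r$. Subtracting these equilibrium identities yields

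$$m=ju+\kappa_1s+\langle\bar h,\chi\rangle,\qquad \frac{\dot\xi}\xi=\kappa_2s-\big(\alpha+\langle\bar p,v\rangle\big)\frac uy+\langle\bar p,\chi\rangle. \tag{5.4}$$

Also, (2.3) and (2.6) give $\dot S=-D(S_{in}-S)(s+gz)$. Consequently,

$$\frac d{dt}H(u)=u\left(\frac{\dot\xi}\xi-m\right),\qquad \frac d{dt}H(z)=z\big(m-D(s+gz)\big),\qquad \frac d{dt}Q(S)=-DM\left(\frac{s^2}g+sz\right). \tag{5.5}$$

*The age profile.* By (2.7),

$$N^2=\int_{-\infty}^t(\rho r)^2(t-\tau)\left(\frac{x(\tau)}{\zeta(t)}-1\right)^2d\tau,\qquad\text{and}\qquad(\rho r)'=-(\sigma+\beta+D)\rho r.$$

The integrand and its $t$-derivative are continuous. For $\tau\le0$ and $t$ in a bounded interval, both are dominated by a multiple of the integrable function $f_0^2(-\tau)+r^2(-\tau)$, because $r(t-\tau)\le r(-\tau)$. So $N^2$ is $C^1$ and Leibniz's rule applies. Since $x(t)/\zeta-1=gy-1=gu+s$, it gives

$$\frac12\frac d{dt}N^2=\frac12(gu+s)^2-\int_0^{+\infty}(\sigma+\beta+D+m)\rho^2\chi^2\,da-m\langle\rho^2r,\chi\rangle. \tag{5.6}$$

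*The basic inequality.* Add the derivatives (5.5) and (5.6) with the weights in (3.5). In the integral in (5.6), use $\beta+D+m\ge L+\gamma D+jy$, which follows from (5.3) and $h\ge0$. Everywhere else, substitute (5.4). Discard the term $-\langle\bar p,v\rangle u^2/y\le0$, and apply the Cauchy–Schwarz inequalities

$$|\langle\rho^2r,\chi\rangle|\le\eta_0N,\qquad|\langle\bar p-\bar h,\chi\rangle|\le\eta_1N,\qquad|\langle\bar h,\chi\rangle|\le\eta_2N.$$

With $c_1:=L+\gamma D+\sigma-\eta_0\eta_2\ge c_0>0$, the result is

$$\dot V\le\Phi-\frac{\alpha u^2}y+\Big(\eta_1|u|+\Gamma\eta_2|z|+B\eta_0|ju+\kappa_1s|\Big)N-B(c_1+jy)N^2, \tag{5.7}$$

where

$$\Phi=-ju^2-\Gamma Dgz^2-\frac{DMs^2}g+\Gamma juz+(\kappa_2-\kappa_1)us+(\Gamma\kappa_1-\Gamma D-DM)zs+\frac B2(gu+s)^2.$$

*Case (i).* Here $g\ge g(\underline S)$, so the product of the two inequalities (3.7) gives $4\alpha Bj\ge\lambda^2\eta_1^2$. This justifies the first inequality below. The others are instances of Young's inequality.

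$$\begin{aligned}
\lambda\eta_1|u|N&\le\alpha u^2/y+BjyN^2, &\qquad (1-\lambda)\eta_1|u|N&\le\tfrac12(1-\lambda)\eta_1\left(R_1u^2+N^2/R_1\right),\\
|z|N&\le\tfrac12\left(R_2z^2+N^2/R_2\right), & \delta uz&\le\tfrac12\delta\left(R_3u^2+z^2/R_3\right),\\
\tfrac12(gu+s)^2&\le g^2u^2+s^2, & \eta_0|ju+\kappa_1s|N&\le\varepsilon\left(j^2u^2+\kappa_1^2s^2\right)+\eta_0^2N^2/(2\varepsilon).
\end{aligned}$$

Insert them into (5.7), writing $juz=\kappa_1guz+\delta uz$. The coefficient of $N^2$ becomes $-Bc_0$. The coefficient of $u^2$ becomes

$$-j+B\varepsilon j^2+Bg^2+\tfrac12\big(\Gamma\delta R_3+(1-\lambda)R_1\eta_1\big)=-g\,P_{11}(g,g).$$

The coefficients of $z^2$, $s^2$, $uz$, $us$, $zs$ are respectively $-gP_{22}$, $-P_{33}/g$, $-2gP_{12}$, $-2P_{13}$, $-2P_{23}$, all evaluated at $(g,g)$. Thus

$$\dot V\le-Z^TP(g,g)Z-Bc_0N^2,\qquad Z=\left(\sqrt g\,u,\ \sqrt g\,z,\ s/\sqrt g\right)^T.$$

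The off-diagonal entries in (3.10) are constant. Since $B\varepsilon\delta\le1$, the diagonal entries are non-decreasing in $g_1$ and non-increasing in $g_2$. As $g(\underline S)\le g\le g(S_{in})$, it follows that

$$Z^TP(g,g)Z\ge Z^TP\big(g(\underline S),g(S_{in})\big)Z\ge c\,(u^2+z^2+s^2).$$

Together with (5.1), this proves (i).

*Case (ii).* Here $S<\underline S<S^*$, so $0<1+z\le\zeta\le C\|f[t]\|_1$. Recall that $u,g,s,j$ are bounded. Dropping non-positive terms from (5.7) and maximizing over $N$, we get

$$\dot V\le C(1+z^2)+C(1+|z|)N-Bc_1N^2\le C(1+z^2)\le C(1+\|f[t]\|_1^2).\qquad◁$$

**Proof of Theorem 1:** Let $W=e^V-1$. When $S\ge\underline S$, Lemma 3(i) and Lemma 2 give

$$\dot W=e^V\dot V\le-c\,e^V(1-e^{-V})=-cW.$$

When $S<\underline S$, we have $V\ge Q(\underline S)>0$, and hence $e^V\le CW$. Lemma 3(ii) then gives $\dot W\le C(1+\|f[t]\|_1^2)W$. By Lemma 1, this second case can occur only for $t\le T$. So there is $\nu\in(0,D/2]$, independent of the solution, such that

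$$\dot W\le\Big(-2\nu+C\big(1+\|f[t]\|_1^2\big)\mathbf 1_{[0,T]}(t)\Big)W\qquad\text{for all } t\ge0. \tag{5.8}$$

By (3.3) and $\|f_0\|_1\le\|f^*\|_1+\Psi_0$,

$$\int_0^T\big(1+\|f[t]\|_1^2\big)dt\le C\big(T+\|f_0\|_1^2\big)\le C(1+\Psi_0^2).$$

Since $W(0)\le\Psi_0e^{\Psi_0}$, integration of (5.8) yields

$$\sqrt{W(t)}\le\Xi\,e^{-\nu t},\qquad\text{where }\ \Xi=C\sqrt{\Psi_0}\,e^{C\Psi_0^2}. \tag{5.9}$$

It remains to pass from $W$ to $\Psi$. For $t\ge0$,

$$x(t)=g\xi=g\cdot y\cdot\frac{S_{in}-S}{S_{in}-S^*}\cdot(1+z).$$

Each of the four factors differs from $1$ by at most $C\sqrt E$, and the first three are bounded. Hence $|x(t)-1|\le C\sqrt E$. Using Lemma 2, the inequality $V^2\le2W$ and (5.9), we obtain

$$|x(t)-1|+|S(t)-S^*|+V\le C\sqrt{W(t)}\le C\,\Xi\,e^{-\nu t}. \tag{5.10}$$

By (2.7), $f(t,a)-f^*(a)=f^*(a)(x(t-a)-1)$. Since $f^*(a)\le f^*(0)e^{-Da}$ and $\nu\le D/2$, this gives

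$$|f(t,a)-f^*(a)|\le\begin{cases}C\,\Xi\,e^{-\nu t}e^{-Da/2}, & a<t,\\[2pt] e^{-Dt}\,|f_0(a-t)-f^*(a-t)|, & a\ge t.\end{cases}$$

Take the $L^1$ and $L^\infty$ norms in $a$ and add (5.10). We find

$$\Psi(f[t],S(t))\le C(\Xi+\Psi_0)e^{-\nu t}.$$

As $\Psi_0\le\sqrt{\Psi_0}\,e^{\Psi_0^2}$, this is (3.11). ◁

**Proof of Proposition 1:** Here $\theta=1$ and $\kappa_1=\kappa_2=D$. Assumption (A) holds with $R=1$, and (3.1) holds with $b=\gamma=\alpha=\delta=0$ and $h=p\equiv0$. Choose $\lambda=0$, $\sigma=\Gamma=M=\omega=R_1=R_2=R_3=1$ and $\varepsilon=\eta_0^2$. Then (3.7)–(3.9) hold for every $B>0$. As $B\to0^+$, the matrix $P(g(\underline S),g(S_{in}))$ tends to

$$\frac D2\begin{bmatrix}2&-1&0\\-1&2&1\\0&1&2\end{bmatrix},$$

which is positive definite. Any sufficiently small $B$ therefore meets the requirements.

Now let $\mu'(S^*)=0$. Take $S_0\ne S^*$ and $f_0(a)=\mu(S_0)(S_{in}-S_0)e^{-\mu(S_0)a}$, so that $(f_0,S_0)\in X$. By (2.2), (2.3) and (2.5), the relation $S+\|f[t]\|_1=S_{in}$ holds at $t=0$ and is preserved. Hence

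$$\dot S=-(\mu(S)-\mu(S^*))(S_{in}-S).$$

Uniqueness for this equation gives $S(t)\ne S^*$ for all $t$. If $S(t)\to S^*$, then $\frac d{dt}\ln|S-S^*|\to0$, so the convergence is not exponential. ◁

## 6. Conclusions

The stability theorem of [4] follows from the linear differential inequality (5.8) for $e^V-1$ and the formula of characteristics. The argument gives a single decay rate on the whole state space, and it shows that condition (3.9) is redundant. The quantitative hypotheses enter only through Lemma 3. Any other condition that yields its two estimates for $\dot V$ leads, under (A) and (B), to the same conclusion (3.11).
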